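\documentclass{article}
\usepackage[text={6.75in,9.5in},centering,letterpaper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}

\title{Pulse solutions for an extended Klausmeier model on arbitrary terrain:\\ sharp existence and stability thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study stationary pulses in a singularly perturbed Klausmeier model with spatially varying coefficients. Bastiaansen, Chirilus-Bruckner and Doelman constructed single pulses for small symmetric coefficients, and analyzed their stability when the coefficients also decay. We remove all three restrictions. For every $N$, stationary $N$-pulses at distinct limiting positions converge to equilibria of a finite-dimensional problem. Each nondegenerate equilibrium generates exactly one $N$-pulse, whose large and small eigenvalues we determine. For symmetric coefficients of any size this gives the exact existence range, the exact number of even single pulses, and a necessary and sufficient stability condition away from the thresholds. In particular, a single pulse has at most one Hopf threshold. Finally, for sufficiently high rainfall, every mountain carries stationary $N$-pulses and every concave mountain carries stable ones.
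\end{abstract}

\section{Introduction}

Reaction-diffusion systems whose components spread at very different rates often form narrow pulses. For constant coefficients these are well understood, both through geometric singular perturbation theory~\cite{DGK98,DGK01} and through Lyapunov--Schmidt reduction~\cite{WW14}. Spatially varying coefficients have been studied, for instance, in the Schnakenberg model on a bounded interval~\cite{IK,KW}, as has advection~\cite{WW12}. Here we consider the extended Klausmeier model~\cite{K,BD}
\begin{equation}\label{eq:model}
\left\{\begin{aligned}
\partial_tU&=\partial_x^2U+f(x)\partial_xU+g(x)U+a-U-UV^2,\\
\partial_tV&=D^2\partial_x^2V-mV+UV^2,
\end{aligned}\right.
\end{equation}
where $x\in\R$, $a,m,D>0$ and $f,g\in C_b^1(\R)$. We use the parameters
\[
\eps=\frac am,\qquad \mu=\frac{m\sqrt m\,D}{a^2},\qquad \eta=\frac D{\sqrt m}=\eps^2\mu,\qquad \tau=\eps^4\mu m ,
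\]
and write $h(x)=\int_0^xf$.

\begin{remark}[\underline{Ecological interpretation}]
In dryland ecology, $U$ is water, $V$ is vegetation, $a$ is rainfall and $m$ is mortality. A landscape of height $h$ gives $f=h'$ and $g=h''$. We call such a pair a \emph{terrain}, and a \emph{mountain} if $h(x)\to-\infty$ as $|x|\to\infty$.
\end{remark}

Bastiaansen, Chirilus-Bruckner and Doelman~\cite[Theorem 1]{BCD} proved that \eqref{eq:model} has two even pulses for small $\eps$, provided that $f$ is odd, $g$ is even, $\mu<\mu^*<1/12$ and $\sup\sqrt{f^2+g^2}<\delta^*(\mu)<(2-\sqrt2)/8$. If moreover $f,g\to0$ at infinity, they gave sufficient conditions for the stability of the `large' eigenvalues. They computed the `small' eigenvalue to first order in $f$ and $g$. Their treatment of asymmetric pulses and multi-pulses is formal and numerical, and is based on the pulse location ODE of~\cite{BD}. More recently, Bengel and de Rijk~\cite[Section 8.2]{BdR} treated periodic $f,g$ perturbatively and obtained multi-pulses by placing nondegenerate pulses far apart.

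The present article needs no smallness, symmetry, decay or periodicity. Its results are the following.
\begin{itemize}
\item The equilibria of the pulse location ODE describe the stationary $N$-pulses, in both directions (Theorem~\ref{thm:general}).
\item For symmetric $f,g$ there is an explicit $\mu_c$ with exactly two even single pulses for $\mu<\mu_c$ and none for $\mu>\mu_c$ (Theorem~\ref{thm:sharp}).
\item The large eigenvalues converge to the zeros of an $N\times N$ determinant, and the small ones are given by the linearized pulse location ODE (Theorem~\ref{thm:spectrum}).
\item For $N=1$ the unstable zeros of the determinant are described for all $\mu$ and $m$ (Theorem~\ref{thm:roots}). This yields the full stability diagram of the pulses of~\cite{BCD} (Corollary~\ref{cor:stable}).
\item For every $N$ and small $\mu$, every mountain carries an $N$-pulse, and every concave mountain a stable one (Theorem~\ref{thm:multi}). In~\cite{BCD} the case $N=2$, $h=-2\ln\cosh(\beta x)$ of the existence statement was derived formally.
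\end{itemize}

We replace the roughness estimates of~\cite{BCD} by a maximum principle, which holds on every terrain, and then use a Lyapunov--Schmidt reduction in the manner of~\cite{WW14}. The large eigenvalues solve a nonlocal eigenvalue problem whose coefficient depends on the eigenvalue. For a constant coefficient, such problems were recently classified by Chi, Kong and Wei~\cite{CKW}; like them, we use the spectral measure of the fast linearization. We combine it with the fact that the slow Green's function is a Stieltjes function of the eigenvalue. Hopf bifurcations of Gray--Scott pulses in homogeneous media were studied in~\cite{DGK98,KWW,GMW}, and the critical value $m=3$ for flat terrain appears in~\cite{BD}. We know of no earlier proof that the Hopf threshold of \eqref{eq:model} is unique, even for $f=g=0$.

Section~\ref{sec:existence} deals with existence, section~\ref{sec:stability} with stability and section~\ref{sec:multi} with multi-pulses. Section~\ref{sec:discussion} discusses what remains open.

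\subsection{Assumption}

We fix $f$, $g$ and $\mu>0$, and let $\eps\to0$. Put $A=-\partial_x^2-f\partial_x+1-g$. Our only assumption on $f,g\in C_b^1$ is
\[
\mathbf{(H):}\qquad Au_b=1\ \text{ has a bounded solution } u_b\ge0 .
\]
It says that \eqref{eq:model} has a physically meaningful bare-soil state $(au_b,0)$. By Lemma~\ref{lem:green}(i) it holds for \emph{every} terrain. It also holds whenever $\sup g<1$, and thus under the hypotheses of~\cite{BCD}.

\section{Analysis of stationary pulses}\label{sec:existence}

With $U=au$, $V=v/\eps$ and $\xi=x/\eta$, the model becomes
\begin{equation}\label{eq:scaled}
u_t=-Au+1-\frac\mu\eta uv^2,\qquad \frac1m v_t=v_{\xi\xi}-v+uv^2 .
\end{equation}
We regard functions of $x$ also as functions of $\xi$. Unless stated otherwise, $\langle\cdot,\cdot\rangle$, $L^p$ and $H^2$ refer to $d\xi$. Let $\cP=\{P\in\R^N:P_1<\dots<P_N\}$.

\begin{definition}[\underline{$N$-pulse}]
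An \emph{$N$-pulse} is a bounded stationary solution of \eqref{eq:scaled} with $u,v>0$ and $v(\pm\infty)=0$, such that $v$ has exactly $N$ local maximum points $P_1<\dots<P_N$. Its \emph{data} are $(P,y)$, where $y_i=u(P_i)$.
\end{definition}

The fast profile is $\omega(\xi)=\frac32\sech^2(\xi/2)$, which solves $\omega''-\omega+\omega^2=0$. With $L=\partial_\xi^2-1+2\omega$ we have
\[
\textstyle\int\omega^2=6,\quad \int\omega^3=\frac{36}5,\quad \int\omega'^2=\frac65,\qquad L\omega'=0,\quad L\omega=\omega^2,\quad L(\omega+\frac12\xi\omega')=\omega .
\]
The spectrum of $L$ consists of $(-\infty,-1]$ and the simple eigenvalues $-\frac34,0,\frac54$. The last has eigenfunction $\sech^3(\xi/2)$~\cite{DGK01}.

\subsection{The slow operator}

\begin{lemma}[\underline{Green's function}]\label{lem:green}
\textup{(i)} Assumption (H) holds if $\sup g<1$ or $\sup(g-f')<1$.

\noindent Under (H) there are $\sigma,\gamma,C>0$ with the following properties.
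\begin{itemize}
\item[\textup{(ii)}] $1/C\le u_b\le C$. For every bounded continuous $W\ge0$, the operator $A+W$ obeys the maximum principle for bounded functions on any interval. If $\re\lambda\ge-\sigma$, then $A+W+\lambda$ is invertible on $L^\infty$ and $L^2$, and its Green's function has modulus at most $Ce^{-\gamma|x-x'|}$.
\item[\textup{(iii)}] Let $G_\lambda$ be the Green's function of $A+\lambda$ and $G=G_0$. Then $G>0$ and $G(x,x)\ge1/C$.
\item[\textup{(iv)}] $e^{h(x)/2}G_\lambda(x,x')e^{-h(x')/2}$ is the kernel of $(\hat A+\lambda)^{-1}$, where $\hat A=-\partial_x^2+1-g+\frac12f'+\frac14f^2$ is self-adjoint. The bottom $s_*$ of the spectrum of $\hat A$ satisfies $s_*\ge2\sigma$. For terrains, $s_*\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider $-\partial_x^2-b\partial_x+c$ with $b,c$ bounded and continuous and $c\ge c_0>0$. It obeys the maximum principle for bounded functions and has a positive Green's function. The latter is at most the supersolution $e^{-\gamma|x-x'|}/(2\gamma)$ whenever $\gamma^2+\gamma\|b\|_\infty\le c_0$.

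(i) If $\sup g<1$, then $A$ has this form. If $\sup(g-f')<1$, then $A^*=-\partial_x^2+f\partial_x+1-g+f'$ has this form, and we integrate its Green's function over the first variable to obtain $u_b$.

(ii) From $(A+\|g\|_\infty)u_b\ge1$ we get $u_b\ge(1+2\|g\|_\infty)^{-1}$. The equation also bounds $u_b'$. Hence
\[
\tilde A:=u_b^{-1}Au_b=-\partial_x^2-(f+2u_b'/u_b)\partial_x+1/u_b
\]
has the above form, and so does $\tilde A-\sigma$ for $\sigma=1/(2\sup u_b)$. Kato's inequality gives $(\tilde A-\sigma)|w|\le|(\tilde A+W+\lambda)w|$, and therefore $|w|\le(\tilde A-\sigma)^{-1}|(\tilde A+W+\lambda)w|$ for bounded $w$. This gives invertibility, by continuation from $\lambda=0$, and the kernel bound.

(iii) The maximum principle gives $0<G(\cdot,x')\le CG(x',x')$. By the equation, both one-sided derivatives at $x'$ are then $O(G(x',x'))$. They differ by $1$.

(iv) We have $\hat A=e^{h/2}Ae^{-h/2}$. The function $e^{h/2}u_b$ is a positive supersolution of $\hat A-2\sigma$, so $s_*\ge2\sigma$. For large real $\lambda$ the kernel $G_\lambda$ decays faster than $e^{-\|f\|_\infty|x-x'|}$, so the two kernels agree. By analyticity they agree for all $\lambda$ considered. If $g=f'$, then $\hat A=(-\partial_x+\frac f2)(\partial_x+\frac f2)+1\ge1$.
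\end{proof}

From now on (H) is assumed. By (ii), every $N$-pulse satisfies $u\le u_b$ and is biasymptotic to $(u_b,0)$. The decaying solutions of $Aw=0$ have logarithmic slopes $\mp\kappa_\pm$, where $\kappa_\pm(x)=\mp\partial_1G(x^\pm,x)/G(x,x)$. These satisfy
\begin{equation}\label{eq:riccati}
\pm\kappa_\pm'=\kappa_\pm^2\mp f\kappa_\pm+g-1,\qquad G(x,x)=\frac1{\kappa_+(x)+\kappa_-(x)} .
\end{equation}

Given $\eta_n\to0$ and $P^n\to P\in\cP$, we write $J_n\psi=\sum_i\psi_i(\xi-P_i^n/\eta_n)$ for $\psi=(\psi_1,\dots,\psi_N)$.

\begin{lemma}[\underline{Concentrating sources}]\label{lem:sources}
Let $\lambda_n\to\lambda$ with $\re\lambda_n\ge-\sigma$. The operators $(A+\lambda_n)^{-1}:L^1(dx)\to W^{1,\infty}(dx)$ are uniformly bounded. Suppose that $r_n\to r$ in $L^1(dx)$, and that $\|\nu_n-J_n\nu\|_{L^1}\to0$ for some $\nu\in(L^1)^N$. Then $w_n=(A+\lambda_n)^{-1}(r_n-\nu_n/\eta_n)$ converges uniformly to $w=(A+\lambda)^{-1}r-\sum_iG_\lambda(\cdot,P_i)\int\nu_i$, and
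\[
w_n'(P_i^n+\eta_n\xi)\to w'(P_i^-)+\int_{-\infty}^\xi\nu_i\qquad\text{for every }\xi .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:green} and the differential equations in the two variables, $G_\lambda$ is bounded and Lipschitz. Its $x$-derivative is continuous up to the diagonal from either side and jumps by $-1$ there. Both depend continuously on $\lambda$ in the supremum norm, by the resolvent identity. Now apply dominated convergence to the Green's representations of $w_n$ and $w_n'$.
\end{proof}

\subsection{Singular pulses}

A pulse $v\approx\omega/y_i$ acts on $u$ as a point sink of strength $6\mu/y_i$. For $P\in\cP$ and $y\in(0,\infty)^N$ we therefore define
\begin{equation}\label{eq:singular}
\bar u=u_b-\sum_j\frac{6\mu}{y_j}G(\cdot,P_j),\qquad
\Phi_i=\frac16\big[\bar u'(P_i^+)^2-\bar u'(P_i^-)^2\big],\qquad
\cG(\lambda)_{ij}=\frac{6\mu}{y_j^2}G_\lambda(P_i,P_j).
\end{equation}

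\begin{definition}[\underline{Singular pulse}]
The pair $(P,y)$ is \emph{admissible} if $\bar u(P_i)=y_i$ for all $i$. An admissible pair is \emph{regular} if $\det(I-\cG(0))\ne0$, and is a \emph{singular pulse} if $\Phi=0$.
\end{definition}

The Jacobian of $(y_i-\bar u(P_i))_i$ with respect to $y$ is $I-\cG(0)$. Near a regular pair, the admissible pairs thus form a $C^1$ graph $y=y(P)$, which we call a \emph{regular branch}. On it $\Phi$ is a $C^1$ function of $P$, and $dP/dt=\tau\Phi(P)$ is the pulse location ODE of~\cite{BD,BCD}. A regular singular pulse is \emph{nondegenerate} if $D\Phi(P)$ is invertible.

By Lemma~\ref{lem:green}(iv), conjugation with $\operatorname{diag}(e^{h(P_i)/2}/y_i)$ turns $\cG(\lambda)$ into a symmetric matrix $\hat\cG(\lambda)$. Apply the spectral theorem for $\hat A$ to a linear combination of the $\delta_{P_i}\in H^{-1}$. For each unit vector $e\in\mathbb C^N$ this gives a positive measure $\rho\ne0$ with
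\begin{equation}\label{eq:stieltjes}
e^*\hat\cG(\lambda)e=\int_{[s_*,\infty)}\frac{d\rho(s)}{s+\lambda}.
\end{equation}
Hence the eigenvalues of $\cG(\lambda)$ have positive real part for $\re\lambda\ge-\sigma$, and are real for real $\lambda$. In particular, $\cG(\lambda)$ and $I+\cG(\lambda)$ are invertible.

For real $v\in H^2$ put
\[
u[v]=\Big(A+\frac\mu\eta v^2\Big)^{-1}1\in(0,u_b],\qquad S(v)=v_{\xi\xi}-v+u[v]v^2 .
\]
The stationary problem is $S(v)=0$. Note that $\|v\psi/\eta\|_{L^1(dx)}\le\|v\|_{L^2}\|\psi\|_{L^2}$. By Lemma~\ref{lem:green}(ii), the map $S:H^2\to L^2$ is therefore smooth, and its first two derivatives are bounded on bounded sets, uniformly in $\eta$.

We say that $v_n$ \emph{concentrates} at an admissible pair $(P,y)$ if $\eta_n\to0$, $P^n\to P$ and
\begin{equation}\label{eq:conc}
\Big\|v_n-\sum_i y_i^{-1}\omega(\xi-P_i^n/\eta_n)\Big\|_{H^2}\to0 .
\end{equation}
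In that case the functions $u_n=u[v_n]$ are uniformly Lipschitz. By Lemma~\ref{lem:sources}, every subsequential limit solves $(A+\sum_i6\mu y_i^{-2}\delta_{P_i})u=1$. Since $I+\cG(0)$ is invertible, the only bounded solution is $\bar u$. Thus
\begin{equation}\label{eq:slowlimit}
u_n\to\bar u\ \text{ uniformly},\qquad u_n'(P_i^n+\eta_n\xi)\to\bar p_i(\xi):=\bar u'(P_i^-)+\frac\mu{y_i}\int_{-\infty}^\xi\omega^2 .
\end{equation}

Choose $\chi_i\in C_c^\infty(\R)$, functions of $x$ with disjoint supports and $\chi_i=1$ near $P_i$. Integration by parts gives
\begin{equation}\label{eq:identity}
\langle S(v),\chi_iv_\xi\rangle=-\eta I_i,\qquad
I_i=\int\Big[\chi_i'\Big(\frac{v_\xi^2}2-\frac{v^2}2+\frac{uv^3}3\Big)+\frac13\chi_iu_xv^3\Big]d\xi .
\end{equation}
The function $\bar p_i$ is the sum of an odd function and the constant $\frac12(\bar u'(P_i^+)+\bar u'(P_i^-))=y_i\Phi_i/(2\mu)$. Along a concentrating sequence we therefore have
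\begin{equation}\label{eq:Ilimit}
I_i\to\frac1{3y_i^3}\int\bar p_i\,\omega^3=\frac{6\,\Phi_i}{5\mu y_i^2}.
\end{equation}

\subsection{The linearized problem}

Linearize \eqref{eq:scaled} at $(u[v],v)$, write the eigenvalue as $\lambda=mz$ and eliminate the $u$-component. This gives the operator
\[
T(z)\psi=\psi_{\xi\xi}-(1+z)\psi+2uv\psi+v^2\varphi,\qquad \Big(A+mz+\frac\mu\eta v^2\Big)\varphi=-\frac{2\mu}\eta uv\psi .
\]
For $m\le m_0$ it is analytic on $\Pi=\{\re z>-\min(\frac12,\sigma/m_0)\}$, where $\|\varphi\|_\infty\le C\|v\|_{L^2}\|\psi\|_{L^2}$. As a map $H^2\to L^2$ it is a compact perturbation of $\partial_\xi^2-1-z$, so it is Fredholm of index $0$. Also $T(0)=S'(v)$.

Let $v_n$ concentrate at $(P,y)$, let $m_0\ge m_n\to m\ge0$, and let $T_n$ be the corresponding operators. Their limit acts on $(H^2)^N$ by
\begin{equation}\label{eq:T0}
(T_\infty(z)\psi)_i=(L-z)\psi_i+\frac{\varphi_i}{y_i^2}\omega^2,\qquad (I+\cG(mz))\varphi=-\frac13\cG(mz)\big(y_j^2\langle\psi_j,\omega\rangle\big)_j .
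\end{equation}
For finitely many (possibly no) elements $e_l,e_l^*\in(L^2)^N$, consider the bordered system
\begin{equation}\label{eq:border}
T_n(z)\psi-\sum_ld_lJ_ne_l=r,\qquad\langle\psi,J_ne_l^*\rangle=b_l
\end{equation}
for $(\psi,d)$. Its limit version has $T_\infty$ in place of $T_n$ and no $J_n$. When these systems are invertible, we denote by $M_n(z)$ and $M_\infty(z)$ the matrices $b\mapsto d$ obtained for $r=0$.

\begin{lemma}[\underline{Uniform invertibility}]\label{lem:linear}
Suppose that the limit system is invertible for all $z$ in a compact set $K\subset\Pi$. Then \eqref{eq:border} is invertible for $z\in K$ and large $n$, with uniformly bounded inverse, and $M_n\to M_\infty$ uniformly on $K$.
\end{lemma}

\begin{proof}
Let $z_n\to z$ in $K$. Let $(\psi_n,d_n)$ be a bounded sequence of solutions with $r_n\to0$ and $b_n\to b$. The associated $\varphi_n$ are bounded, and hence uniformly Lipschitz in $x$ by Lemma~\ref{lem:sources}. Along a subsequence, $d_n\to d$, $\varphi_n(P_i^n)\to\varphi_i$, and $\psi_n(\cdot+P_i^n/\eta_n)\to\psi_i$ weakly in $H^2$ and locally uniformly. By \eqref{eq:conc} and dominated convergence,
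\begin{equation}\label{eq:potential}
2u_nv_n\psi_n+v_n^2\varphi_n-J_n\big(2\omega\psi_i+\varphi_i\omega^2/y_i^2\big)_i\to0\qquad\text{in }L^1\cap L^2 .
\end{equation}
Lemma~\ref{lem:sources} shows that $(\varphi_i)$ satisfies the second equation in \eqref{eq:T0}. Hence $(\psi,d)$ solves the limit system with right-hand side $(0,b)$.

If $b=0$, then $\psi$, $d$ and $\varphi$ vanish. By \eqref{eq:potential}, $(\partial_\xi^2-1-z_n)\psi_n\to0$ in $L^2$, and so $\psi_n\to0$ in $H^2$. Thus no normalized sequence has right-hand sides tending to zero. This is the uniform estimate, and invertibility follows because the index is $0$. For general $b$, the first paragraph gives $M_n(z_n)b\to M_\infty(z)b$.
\end{proof}

Fix an odd $Z\in C_c^\infty(\R)$ with $\langle\omega',Z\rangle=1$, and put $Z_i=Z(\xi-P_i/\eta)$. The \emph{standard bordering} has $N$ elements $e_i=e_i^*$, with $Z$ in the $i$th component and $0$ elsewhere.

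At a regular pair, the limit system with the standard bordering is invertible at $z=0$. Indeed, $T_\infty(0)$ preserves parity. On odd functions it acts as $L$ in each component, and the bordering removes the kernel $\omega'$. An even element of the kernel has the form $\psi_i=-\varphi_i\omega/y_i^2$. Then \eqref{eq:T0} reads $(I-\cG(0))\varphi=0$, so $\varphi=0$.

\subsection{Reduction to the pulse positions}

\begin{proposition}[\underline{$C^1$ reduction}]\label{prop:reduction}
Let $y(P)$ be a regular branch over a neighborhood of a compact set $K\subset\cP$, and let $v_P=\sum_i\omega(\xi-P_i/\eta)/y_i(P)$. There is $r_0>0$ such that, for small $\eps$ and $P\in K$, the problem
\begin{equation}\label{eq:projected}
S(v)=\sum_ic_iZ_i,\qquad\langle v,Z_i\rangle=0
\end{equation}
has exactly one solution with $\|v-v_P\|_{H^2}+|c|\le r_0$. It is $C^1$ in $P$, and $\|v-v_P\|_{H^2}\to0$ uniformly as $\eps\to0$. Moreover,
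\begin{equation}\label{eq:reduced}
c_i\langle v_\xi,Z_i\rangle=-\eta I_i(P),\qquad \langle v_\xi,Z_i\rangle\to\frac1{y_i}\ \text{ uniformly},\qquad I_i\to\frac{6\,\Phi_i}{5\mu y_i^2}\ \text{ in }C^1(K).
\end{equation}
\end{proposition}

\begin{proof}
By compactness of $K$, uniform statements may be checked along sequences $\eps_n\to0$, $P^n\to P$. By \eqref{eq:slowlimit}, $S(v_P)\to0$ in $L^2$. Also $\langle v_P,Z_i\rangle\to0$. By Lemma~\ref{lem:linear}, the linearization of \eqref{eq:projected} at $(v_P,0)$ has a uniformly bounded inverse. Since $S''$ is bounded, the contraction principle and the implicit function theorem give the solution, its uniqueness and its smoothness. Equations \eqref{eq:identity} and \eqref{eq:Ilimit} give \eqref{eq:reduced} with convergence in $C^0$.

To treat derivatives, fix $j$ and set $\dot w=(\partial_{P_j}+\chi_j\partial_x)w$. This derivative moves with the $j$th pulse, so $\dot Z_i=0$. Differentiation gives $\langle\dot v,Z_i\rangle=0$ and
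\begin{align*}
A\dot u+\frac\mu\eta(v^2\dot u+2uv\dot v)&=Ru:=-2\chi_j'u''-(\chi_j''+f\chi_j')u'+\chi_j(f'u'+g'u),\\
\dot v_{\xi\xi}-\dot v+2uv\dot v+v^2\dot u&=\sum_i(\partial_{P_j}c_i)Z_i+2\chi_j'v_{\xi\xi}+\eta\chi_j''v_\xi .
\end{align*}
At a fixed $x$-distance from the $P_i$ we have $v\to0$ in $H^2$. So the last two terms tend to $0$ in $L^2$. The equation for $u$ and the bound on $u'$ then give $Ru\to R\bar u$ in $L^1(dx)$.

After elimination of $\dot u$, this is the system \eqref{eq:border} at $z=0$ with bounded right-hand side. Hence $\dot v$ is bounded in $H^2$, $\partial_{P_j}c$ is bounded, and $\dot u$ is bounded in $W^{1,\infty}(dx)$. As in the proof of Lemma~\ref{lem:linear}, every subsequential limit $(\varphi,\psi,d)$ of $(\dot u,\dot v,\partial_{P_j}c)$ satisfies
\[
A\varphi+\mu\sum_i\Big(\frac{6\varphi(P_i)}{y_i^2}+2\langle\psi_i,\omega\rangle\Big)\delta_{P_i}=R\bar u,\qquad
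L\psi_i+\frac{\varphi(P_i)}{y_i^2}\omega^2=d_iZ,\qquad\langle\psi_i,Z\rangle=0 .
\]
This system has exactly one solution. Differentiating $A\bar u+\sum_i(6\mu/y_i)\delta_{P_i}=1$ and $\bar u(P_i)=y_i$ shows that it is
\[
\varphi=\dot{\bar u},\qquad\psi_i=\partial_{P_j}(\omega/y_i),\qquad d=0 .
\]
Since $\varphi'(P_i^-)=\partial_{P_j}[\bar u'(P_i^-)]$, Lemma~\ref{lem:sources} gives $\dot u_x(P_i+\eta\xi)\to\partial_{P_j}\bar p_i(\xi)$.

Let $E$ be the integrand in \eqref{eq:identity}. Then $\partial_{P_j}I_i=\int(\dot E+\chi_j'E)\,d\xi$. Every term that contains a derivative of a cut-off is supported away from the pulses. It is bounded by a constant times the $H^1$-norm of $v$ there, and so tends to $0$. Hence
\[
\partial_{P_j}I_i=\int\chi_i\Big(\frac13\dot u_xv^3+u_xv^2\dot v\Big)d\xi+o(1)\to\partial_{P_j}\Big(\frac1{3y_i^3}\int\bar p_i\,\omega^3\Big).\qedhere
\]
\end{proof}

\subsection{Existence results}

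\begin{theorem}[\underline{Existence for arbitrary $f,g$}]\label{thm:general}
Assume (H), and let $\mu>0$ and $N\ge1$.
\begin{itemize}
\item[\textup{(i)}] Let $(u_n,v_n)$ be $N$-pulses with $\eps_n\to0$ and positions $P^n\to P\in\cP$. Along a subsequence, their data converge to a singular pulse $(P,y)$, and \eqref{eq:conc} and \eqref{eq:slowlimit} hold.
\item[\textup{(ii)}] Every nondegenerate singular pulse has a neighborhood that contains the data of exactly one $N$-pulse for each small $\eps$. These data converge to the singular pulse.
\item[\textup{(iii)}] Let $\Omega$ be open with compact closure in $\cP$, and let $y(P)$ be a regular branch near $\overline\Omega$. If $\Phi\ne0$ on $\partial\Omega$ and $\deg(\Phi,\Omega,0)\ne0$, then for each small $\eps$ there is an $N$-pulse with $P\in\Omega$ and $y=y(P)+o(1)$.
\end{itemize}
\end{theorem}

For $N=1$, admissibility means $y^2-u_b(P)y+6\mu G(P,P)=0$, that is,
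\begin{equation}\label{eq:muc}
y=y_\pm(P)=\frac{u_b(P)}2\left(1\pm\sqrt{1-\frac\mu{\mu_c(P)}}\right),\qquad \mu_c(x):=\frac{u_b(x)^2}{24\,G(x,x)} .
\end{equation}
For $\mu<\mu_c(P)$ both pairs are regular, since $\cG(0)=y_\mp/y_\pm\ne1$.

\begin{theorem}[\underline{Sharp existence threshold}]\label{thm:sharp}
Assume (H).
\begin{itemize}
\item[\textup{(i)}] Let $K\subset\R$ be compact and $\mu>\max_K\mu_c$. For small $\eps$, no bounded positive stationary solution has a local maximum of $v$ in $K$.
\item[\textup{(ii)}] Let $f$ be odd and $g$ even. If $0<\mu<\mu_c(0)$, then for small $\eps$ there are exactly two even $1$-pulses, and they satisfy $u(0)\to y_\pm(0)$. If $\mu>\mu_c(0)$, then for small $\eps$ there are none.
\end{itemize}
\end{theorem}

\begin{remark}
For $f=g=0$ we recover $\mu_c=1/12$. Without symmetry, a condition such as $\Phi=0$ is unavoidable. If $f\ne0$ is constant and $g=0$, then $6\Phi=f(\kappa_++\kappa_-)(1-y)^2\ne0$. By translation invariance and Theorem~\ref{thm:general}(i), there is then no $1$-pulse for small $\eps$.
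\end{remark}

\subsection{Proof of the existence results}

\begin{lemma}[\underline{Profile at a maximum}]\label{lem:profile}
Let $(u_n,v_n)$ be bounded positive stationary solutions with $\eps_n\to0$, and let $v_n$ have a local maximum at $x_n$. Then $u_n$, $u_n'$ and $v_n$ are uniformly bounded. Along a subsequence, $u_n(x_n)\to y>0$ and $v_n(\cdot+x_n/\eta_n)\to\omega/y$ in $C^2_{\rm loc}$.
\end{lemma}

\begin{proof}
We have $0<u_n\le u_b$. Test the $u$-equation with translates of a fixed cut-off function, and move all derivatives onto the cut-off. This gives $\int u_nv_n^2\,d\xi\le C$ over every $x$-interval of length one. The $u$-equation then bounds $u_n'$. Since $v_n=\frac12e^{-|\xi|}*(u_nv_n^2)$, we also get $v_n\le C$, and $\int v_n\,d\xi\le C$ over the same intervals.

At a local maximum, $u_nv_n\ge1$. Hence $u_n(x_n)\ge1/C$. A subsequence of the translates converges in $C^2_{\rm loc}$ to a bounded, integrable solution $w\ge0$ of $w''-w+yw^2=0$ with $w'(0)=0$ and $yw(0)\ge1$. Such a solution tends to $0$ at infinity, so $w=\omega/y$.
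\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
(i) Apply Lemma~\ref{lem:profile} at each $P_i^n$, and consider the windows $|\xi-P_i^n/\eta_n|\le R_1$. The function $v_n$ has no further local maxima and vanishes at infinity. Its supremum outside the windows is therefore attained at their edges. For large $R_1$ and $n$ it is below $1/(2\sup u_b)$, so $v_{n,\xi\xi}\ge v_n/2$ outside the windows. By comparison,
\[
v_n\le C\sum_ie^{-|\xi-P_i^n/\eta_n|/2}.
\]
This gives \eqref{eq:conc}, first in $L^2$ and then, by the equation, in $H^2$. Lemma~\ref{lem:sources} gives $u_n\to\bar u$, so $(P,y)$ is admissible. Finally, \eqref{eq:identity} and \eqref{eq:Ilimit} give $\Phi=0$.

(iii) By \eqref{eq:reduced}, the map $(I_i)_i$ has nonzero degree on $\Omega$ for small $\eps$. So it has a zero $P$, which stays away from $\partial\Omega$. There $c=0$ and $S(v)=0$. We have $u[v]>0$ and $v=\frac12e^{-|\xi|}*(uv^2)>0$. In each window, $v\to\omega/y_i$ in $C^2$, so $v$ has exactly one critical point there, a maximum at $x=P_i+o(\eta)$. Outside the windows, $v$ is small and so $v_{\xi\xi}>0$. Thus $(u[v],v)$ is an $N$-pulse.

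(ii) Let $K$ be a small closed ball around the given position. By $C^1$ convergence, $(I_i)_i$ has exactly one zero in $K$, and this zero converges to the center. As in (iii), it yields an $N$-pulse.

For uniqueness, take a compact neighborhood of the singular pulse that contains no other one. By (i), any sequence of $N$-pulses with data in it and $\eps_n\to0$ concentrates at the given singular pulse. The function $t\mapsto\langle v_n,Z(\cdot-P_i^n/\eta_n-t)\rangle$ converges locally uniformly to $\langle\omega(\cdot+t),Z\rangle/y_i$, which has a simple zero at $t=0$. After changing $P^n$ by $o(\eta_n)$, the pair $(v_n,0)$ therefore solves \eqref{eq:projected}. By Proposition~\ref{prop:reduction}, it is the solution just constructed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(i) Otherwise Lemma~\ref{lem:profile} applies with $x_n\to x\in K$. We have
\[
u_n(x_n)=u_b(x_n)-\mu\int G(x_n,\eta_n\xi)\,u_nv_n^2\,d\xi .
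\]
Fatou's lemma gives $y\le u_b(x)-6\mu G(x,x)/y$. This forces $\mu\le\mu_c(x)$, a contradiction.

(ii) An even $1$-pulse has its maximum at $0$, so (i) settles the case $\mu>\mu_c(0)$. For $\mu<\mu_c(0)$, apply Proposition~\ref{prop:reduction} at $P=0$ to both branches $y_\pm$. Problem \eqref{eq:projected} is invariant under $(v,c)\mapsto(v(-\cdot),-c)$. By uniqueness, $v$ is even and $c=0$. This gives two even $1$-pulses.

Conversely, by Theorem~\ref{thm:general}(i), every sequence of even $1$-pulses with $\eps_n\to0$ has a subsequence that concentrates at $(0,y_+)$ or $(0,y_-)$. Even functions are orthogonal to $Z$, so this subsequence eventually consists of the pulses just constructed.
\end{proof}

\section{Linear stability analysis}\label{sec:stability}

Let $\cL$ be the linearization of \eqref{eq:scaled} at an $N$-pulse, acting on $L^2\times L^2$. The pulse is \emph{stable} if the spectrum of $\cL$ lies in a half-plane $\re\lambda\le-\delta<0$, and \emph{unstable} if there is spectrum with $\re\lambda>0$. As $-\cL$ is sectorial, these properties imply nonlinear asymptotic stability and instability in $H^1\times H^1$~\cite[Section 5.1]{Henry}. With the resolvent of $L$ taken on even functions, define
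\[
F(z)=\frac13\int\omega\,(L-z)^{-1}\omega^2\,d\xi-1,\qquad \cD(z)=\det\big(I-F(z)\cG(mz)\big).
\]
The identities for $L$ give $F(0)=1$ and $F'(0)=\frac32$. The only pole of $F$ in $\Pi$ is a simple one at $\frac54$.

\begin{theorem}[\underline{Large and small eigenvalues}]\label{thm:spectrum}
Assume (H). Consider $N$-pulses with $\eps_n\to0$ and $m_n\to m\in[0,\infty)$, whose data converge to a regular singular pulse $(P,y)$.
\begin{itemize}
\item[\textup{(i)}] The spectrum of $\cL_n/m_n$ in $\Pi$ consists of isolated eigenvalues and is bounded uniformly in $n$. Locally in $\Pi$, these eigenvalues converge, with algebraic multiplicity, to the zeros of $z^N\cD(z)$.
\item[\textup{(ii)}] The $N$ eigenvalues of $\cL_n$ with $\lambda/m_n\to0$ are $\lambda_k=\tau_n(\zeta_k+o(1))$, where $\zeta_1,\dots,\zeta_N$ are the eigenvalues of $D\Phi(P)$.
\end{itemize}
\end{theorem}

\begin{theorem}[\underline{Roots of $\cD$}]\label{thm:roots}
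Assume (H). Let $(P,y)$ be a regular pair, and let $0<\beta_1\le\dots\le\beta_N$ be the eigenvalues of $\cG(0)$.
\begin{itemize}
\item[\textup{(i)}] If $0\le m\le\frac32s_*$, then $\cD$ has no imaginary zeros, and exactly $\#\{i:\beta_i<1\}$ zeros with $\re z>0$. If $\beta_1<1$, then $\cD$ has a positive zero for every $m$.
\item[\textup{(ii)}] Let $N=1$ and $\beta=\beta_1>1$. There is a number $m_H$ such that $\cD$ has no zeros with $\re z\ge0$ for $m<m_H$, and exactly two, both with $\re z>0$, for $m>m_H$. At $m=m_H$ a simple pair $\pm i\theta\ne0$ crosses the imaginary axis transversally.
\item[\textup{(iii)}] For fixed $P$, the map $\beta\mapsto m_H$ is an increasing bijection from $(1,\infty)$ to $(m_c,\infty)$, where
\[
m_c=-\frac32\,\frac{G(P,P)}{\partial_\lambda G_\lambda(P,P)|_{\lambda=0}}\ \ge\ \frac32s_* .
\]
\end{itemize}
\end{theorem}

\begin{corollary}[\underline{Stability diagram for symmetric $f,g$}]\label{cor:stable}
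Assume (H), let $f$ be odd and $g$ even, and fix $0<\mu<\mu_c(0)$ and $m>0$. For small $\eps$, the even pulse with $u(0)\to y_+(0)$ is unstable. For the other one, put $y=y_-(0)$, $\kappa=1/(2G(0,0))$ and
\[
\Gamma=\kappa^2\,(u_b(0)-y)+(1-g(0))\,y-1 .
\]
Its small eigenvalue is $\tau\,(2\mu\Gamma/y+o(1))$. If $\Gamma\ne0$ and $m\ne m_H$, then for small $\eps$
\[
\text{the pulse is stable}\quad\Longleftrightarrow\quad\Gamma<0\ \text{ and }\ m<m_H .
\]
The threshold $m_H$ decreases strictly from $\infty$ to $m_c$ as $\mu$ increases from $0$ to $\mu_c(0)$.
\end{corollary}

\begin{remark}
For $m\le m_c$ the large eigenvalues are thus stable along the whole lower branch, up to the fold. On flat terrain $G_\lambda(0,0)=1/(2\sqrt{1+\lambda})$, so $m_c=3$. On every terrain $m_c\ge3/2$.
\end{remark}

\subsection{Convergence of the spectrum (Proof of Theorem~\ref{thm:spectrum})}

We use the Gohberg--Sigal multiplicity of a finitely meromorphic Fredholm family~\cite{GS}. It is additive under products and is unchanged on passing to the Schur complement of an invertible block. For the identity plus a finite-rank family it is the order of the determinant. For $\cL-\lambda$ it is the algebraic multiplicity.

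(i) By Theorem~\ref{thm:general}(i), $v_n$ concentrates at $(P,y)$. By Lemma~\ref{lem:green}(ii), the $u$-block of $\cL_n/m_n-z$ is invertible on $\Pi$. Its Schur complement is the analytic Fredholm family $T_n(z)$. If $T_n(z)\psi=0$, then $\|(\partial_\xi^2-1-z)\psi\|_{L^2}\le C\|\psi\|_{L^2}$. So the spectrum in $\Pi$ is uniformly bounded, and it is discrete by the analytic Fredholm theorem.

Near any $z_0\in\Pi$, border $T_\infty$ with bases of the kernel and cokernel of $T_\infty(z_0)$. The multiplicities of $T_n$ and $T_\infty$ are then the orders of the zeros of $\det M_n$ and $\det M_\infty$. By Lemma~\ref{lem:linear} and Hurwitz's theorem, the former zeros converge to the latter.

It remains to find the multiplicities of $T_\infty$. By \eqref{eq:T0}, $(L-z)^{-1}T_\infty(z)$ is the identity plus a finite-rank operator. With $\cG=\cG(mz)$, its determinant is
\[
\det\big(I-(F+1)(I+\cG)^{-1}\cG\big)=\frac{\cD(z)}{\det(I+\cG)} .
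\]
On $(H^2)^N$, the factor $L-z$ contributes multiplicity $N$ at $z=0$ and at $z=\frac54$. Since $\cG(5m/4)$ is invertible, $\cD$ has a pole of order exactly $N$ at $\frac54$, which cancels the second contribution. This proves (i). Regularity means $\cD(0)\neq0$, so exactly $N$ eigenvalues have $z\to0$.

(ii) Use the standard bordering. As in the proof of Theorem~\ref{thm:general}(ii), $v_n$ is the solution $v$ of \eqref{eq:projected} at a point where $c=0$. Differentiating \eqref{eq:projected} at that point gives
\[
T_n(0)\,\partial_{P_j}v=\sum_i(\partial_{P_j}c_i)Z_i,\qquad\langle\partial_{P_j}v,Z_i\rangle=-\frac{\delta_{ij}}{\eta_n}\langle v_\xi,Z_j\rangle .
\]
These equations determine $M_n(0)$. By \eqref{eq:reduced} and $\Phi(P)=0$,
\[
M_n(0)_{ij}=\frac{\eta_n^2\,\partial_{P_j}I_i}{\langle v_\xi,Z_i\rangle\langle v_\xi,Z_j\rangle}=\frac{6\eta_n^2}{5\mu}\Big(\frac{y_j}{y_i}\partial_{P_j}\Phi_i+o(1)\Big).
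\]
In the limit system with $r=0$ and $z$ near $0$, the solution is odd. It satisfies $(L-z)\psi_i=d_iZ$ and $\psi_i=b_i\omega'+O(z)$. Pairing with $\omega'$ gives $M_\infty(z)=-\frac65zI+O(z^2)$. By Lemma~\ref{lem:linear} and Cauchy's estimates,
\[
M_n(z)=M_n(0)-\big(\tfrac65I+o(1)\big)z+O(z^2).
\]
Consequently, locally uniformly in $\zeta\in\mathbb C$,
\[
\det\Big(\frac{5\mu}{6\eta_n^2}M_n(\eta_n^2\zeta/\mu)\Big)\to\det(D\Phi-\zeta I).
\]
Hurwitz's theorem and $m_n\eta_n^2/\mu=\tau_n$ now locate all $N$ small eigenvalues.\qed

\subsection{Location of the large eigenvalues (Proof of Theorem~\ref{thm:roots})}

\begin{lemma}[\underline{$F$ on the imaginary axis}]\label{lem:F}
We have $F(z)\to-1$ as $|z|\to\infty$ with $\re z\ge0$. Write $F(i\theta)=X(r)+i\theta Y(r)$ with $r=\theta^2$. Then $X'<0$, and $X$ has a zero $r_1\in(0,2)$. We have $Y>0$ on $[0,r_1]$, and on $[0,r_1)$
\[
\Big(\frac YX\Big)'>0,\qquad\Big(\re\frac1F\Big)'=\Big(\frac X{X^2+rY^2}\Big)'<0 .
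\]
\end{lemma}

\begin{proof}
Put $k=\frac54$. The spectral measure of $L$ for the even function $\omega/\sqrt3$ has mass $2$ and no atom at $0$. Its atom at $k$ is
\[
\alpha=\frac13\cdot\frac{(9\pi/8)^2}{32/15}=\frac{405\pi^2}{2048}>1.95 .
\]
Since $\omega^2=L\omega$, there is a positive measure $\nu$ on $[\frac34,\infty)$, of mass $2-\alpha<0.05$, such that
\[
F(z)=-1+\frac{\alpha k}{k-z}+\int\frac{t\,d\nu(t)}{t+z}.
\]
This gives the limit at infinity, and
\[
X=-1+\frac{\alpha k^2}{k^2+r}+\int\frac{t^2\,d\nu}{t^2+r},\qquad Y=\frac{\alpha k}{k^2+r}-\int\frac{t\,d\nu}{t^2+r}.
\]
Thus $\ell:=-X'>0$, $X(0)=1$ and $X(2)<-1+\frac{50}{57}+0.05<0$. With $\tilde Y=kY$ we have
\[
-Y'\le\frac\ell k,\qquad k^2\ell\le\alpha+\frac{25}9(2-\alpha)<2.1,\qquad
\tilde Y-X=1-\int\frac{kt+t^2}{t^2+r}\,d\nu\ge1-\frac83(2-\alpha)>0.86 .
\]
So $Y>0$ on $[0,r_1]$, and $X^2(Y/X)'\ge\ell(\tilde Y-X)/k>0$ on $[0,r_1)$.

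On this interval, $0<X\le1$, $2X-\tilde Y<0.14X$ and $r/k^2<1.28$. Therefore
\begin{align*}
k^2|F|^4\Big(\re\frac1F\Big)'&=k^2\big[\ell(X^2-rY^2)-2rXYY'-XY^2\big]\\
&\le k^2\ell\Big[X^2+\frac r{k^2}\tilde Y(2X-\tilde Y)\Big]-X\tilde Y^2\\
&\le X\big[2.1(X+0.18\tilde Y)-\tilde Y^2\big]\le-X\big[\tilde Y^2-2.478\,\tilde Y+1.806\big].
\end{align*}
The last quadratic has negative discriminant, so the right-hand side is negative.
\end{proof}

\emph{Step 1: imaginary zeros.} At a zero of $\cD$ with $\re z\ge0$, the number $1/F(z)$ is an eigenvalue of $\cG(mz)$. Hence $\re F(z)>0$, and $|z|\le R_0$ for an absolute constant $R_0$. The function $(z-\frac54)^N\cD(z)$ is analytic and does not vanish at $\frac54$. So the number of zeros with $\re z>0$ can change only through zeros on the imaginary axis. By regularity, $z=0$ is not one.

Suppose that $\cD(i\theta)=0$ with $\theta>0$. Taking an eigenvector in \eqref{eq:stieltjes} gives $1/F(i\theta)=\int d\rho(s)/(s+im\theta)$. Thus $\theta^2<r_1$, and comparison of the arguments gives
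\begin{equation}\label{eq:phase}
\frac YX(\theta^2)=m\,Q(m\theta),\qquad Q(\vartheta):=\frac{\int(s^2+\vartheta^2)^{-1}d\rho}{\int s\,(s^2+\vartheta^2)^{-1}d\rho}\le\frac1{s_*}.
\end{equation}
By Lemma~\ref{lem:F}, the left-hand side increases strictly from $\frac32$ to $\infty$ on $[0,r_1)$. Hence there are no imaginary zeros for $m\le\frac32s_*$.

\emph{Step 2: proof of (i).} By Step 1 it suffices to count the zeros at $m=0$, where $\cD=\prod_i(1-\beta_iF)$. For $\beta>0$, the function $1-\beta F$ has no imaginary zero, except $z=0$ when $\beta=1$. For small $\beta$ it has exactly one zero in the right half-plane, by Rouch\'e's theorem applied to $(z-\frac54)(1-\beta F)$. Since $F'(0)>0$, a simple zero passes through the origin from right to left as $\beta$ increases through $1$. So the count is $1$ for $\beta<1$ and $0$ for $\beta>1$, in agreement with~\cite{CKW}.

If $\beta_1<1$, then for any $m$ the product of $F(z)$ and the least eigenvalue of $\cG(mz)$ runs continuously from $\beta_1$ to $+\infty$ on $[0,\frac54)$. It therefore takes the value $1$. This proves (i).

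Letting $\beta\to\infty$, Hurwitz's theorem shows that $F$ has no zero with $\re z>0$. Together with Lemma~\ref{lem:F} this gives
\begin{equation}\label{eq:nozero}
F(z)\ne0\qquad\text{for }\re z\ge0 .
\end{equation}

\emph{Step 3: uniqueness of the crossing.} Let $N=1$ and $\beta>1$. By \eqref{eq:stieltjes}, $\cG$ is a Stieltjes function, and $\re\cG(i\vartheta)$ has negative derivative for $\vartheta>0$. The reciprocal of a nonzero Stieltjes function is a complete Bernstein function~\cite[Theorem 7.3]{SSV}. That is,
\[
\frac1{\cG(\lambda)}=\frac1\beta+b\lambda+\int_{(0,\infty)}\frac\lambda{t+\lambda}\,d\tilde\rho(t),\qquad b\ge0,\quad\tilde\rho\ge0 .
\]
Hence $\re(1/\cG(i\vartheta))$ is nondecreasing for $\vartheta\ge0$.

Suppose that $1/F(i\theta_j)=\cG(i\vartheta_j)$ for $j=1,2$, where $\theta_j>0$ and $\vartheta_j=m_j\theta_j$. If $\vartheta_1<\vartheta_2$, then $\re(1/F(i\theta_1))>\re(1/F(i\theta_2))$, so $\theta_1<\theta_2$ by Lemma~\ref{lem:F}. But then
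\[
\re\frac1{\cG(i\vartheta_1)}=X(\theta_1^2)>X(\theta_2^2)=\re\frac1{\cG(i\vartheta_2)},
\]
a contradiction. Hence $\vartheta_1=\vartheta_2$, and then $\theta_1=\theta_2$ and $m_1=m_2$. So there is at most one crossing.

There is at least one. Indeed, there are no unstable zeros at $m=0$, whereas $\cD(0)<0<\cD(1)$ for large $m$. We call the crossing value $m_H$.

\emph{Step 4: transversality.} At the crossing $z=i\theta$, put
\[
E=1/F(z)=\cG(mz),\qquad w_1=-zF'(z)/F(z),\qquad w_2=mz\,\cG'(mz)/\cG(mz).
\]
The monotonicity properties of $\re(1/F)$, $\re F$, $\re\cG$ and $\re(1/\cG)$ say, in this order, that
\[
\re(w_1E)<0,\qquad\re(w_1/E)>0,\qquad\re(w_2E)<0,\qquad\re(w_2/E)\le0 .
\]
So $w_2\ne0$ and $w_1/w_2$ is not real. Since $z\cD'(z)=w_1-w_2$, the zero is simple. Moreover, $m\,dz/dm=i\theta/(w_1/w_2-1)$ has nonzero real part. There are no unstable zeros for $m<m_H$, so the pair moves to the right. This proves (ii).

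\emph{Step 5: proof of (iii).} We have $\cG(\lambda)=\beta\,G_\lambda(P,P)/G(P,P)$. Thus $Q$ does not depend on $\beta$, and $Q(0)=3/(2m_c)$. The number $1/Q(\vartheta)$ is the mean of $s$ for the weight $d\rho/(s^2+\vartheta^2)$. Increasing $\vartheta$ multiplies this weight by an increasing function of $s$, so $Q$ is nonincreasing.

Hence \eqref{eq:phase} has no root $\theta>0$ for $m\le m_c$, and exactly one for $m>m_c$. This root is continuous in $m$ and tends to $0$ as $m\downarrow m_c$. Comparison of the moduli then determines a unique value $\beta(m)$ for which $\cD(i\theta)=0$. It is continuous in $m$ and tends to $1$ as $m\downarrow m_c$. It exceeds $1$, because $1/\beta\le\re(1/\cG)=X<1$. By Step 3, $m\mapsto\beta(m)$ is a bijection from $(m_c,\infty)$ to $(1,\infty)$. It is therefore increasing, and its inverse is $m_H$.\qed

\subsection{Symmetric pulses (Proof of Corollary~\ref{cor:stable})}

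By \eqref{eq:muc}, $\beta<1$ on the upper branch. On the lower branch, $\beta=y_+/y_-$ decreases from $\infty$ to $1$ as $\mu$ increases from $0$ to $\mu_c(0)$. In view of Theorems~\ref{thm:spectrum} and~\ref{thm:roots}, it remains to compute $\Phi'(0)$.

We have $6\Phi=p_+^2-p_-^2$, where $p_\pm=\pm u_b'+\kappa_\pm(u_b-y)$ is evaluated at $P$. At $P=0$, symmetry gives $f=u_b'=y'=0$, $\kappa_\pm=\kappa$ and $p_\pm=3\mu/y$. Using \eqref{eq:riccati} and $u_b''(0)=(1-g(0))u_b(0)-1$, we find
\[
(p_+-p_-)'(0)=2u_b''(0)+2\big(\kappa^2+g(0)-1\big)\big(u_b(0)-y\big)=2\Gamma .
\]
Hence $\Phi'(0)=2\mu\Gamma/y$.\qed

\section{Stationary multi-pulses on general terrain}\label{sec:multi}

Pulses repel each other, so a stationary multi-pulse must be held together by the terrain. We show that this is possible for any number of pulses. Define the \emph{effective height}
\[
\Psi=h+\ln\mu_c .
\]
By Lemma~\ref{lem:green}, $\Psi-h$ is bounded.

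\begin{theorem}[\underline{$N$-pulses for every $N$}]\label{thm:multi}
Assume (H), and let $N\ge1$.
\begin{itemize}
\item[\textup{(i)}] Suppose that
\begin{equation}\label{eq:trap}
\int_{-\infty}^0\max(\Psi',0)\,dx=\int_0^\infty\max(-\Psi',0)\,dx=\infty .
\end{equation}
Then there is $\mu_N>0$ such that, for each $\mu\in(0,\mu_N)$, an $N$-pulse exists for all small $\eps$. Condition \eqref{eq:trap} holds on every mountain. It also holds if $f,g$ have a common period and $\Psi'$ changes sign.
\item[\textup{(ii)}] On a mountain with $h''\le0$, and for any $m>0$, the number $\mu_N$ can be chosen so that a stable $N$-pulse exists for each $\mu\in(0,\mu_N)$ and all small $\eps$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: the limit $\mu\to0$.} For $-\infty\le s<t\le\infty$, let $w$ be the bounded solution of $Aw=1$ on $(s,t)$ that vanishes at the finite endpoints. At those endpoints put $p^+(s,t)=w'(s)$ and $p^-(s,t)=-w'(t)$. The maximum principle and Hopf's lemma, applied to $w$, $\partial_tw$ and $\partial_sw$, give
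\begin{equation}\label{eq:mono}
p^\pm>0,\qquad\partial_tp^+>0,\qquad\partial_sp^-<0 .
\end{equation}
Comparison with the supersolutions $u_be^{\pm\gamma x}$ gives, for $t-s\ge1$,
\begin{equation}\label{eq:far}
p^+(s,\infty)-p^+(s,t)\le Ce^{-\gamma(t-s)},\qquad p^-(-\infty,t)-p^-(s,t)\le Ce^{-\gamma(t-s)} .
\end{equation}
By \eqref{eq:riccati},
\begin{equation}\label{eq:drift}
p^+(x,\infty)-p^-(-\infty,x)=2u_b'+(\kappa_+-\kappa_-)u_b=u_b\Psi' .
\end{equation}

In terms of $q_i=6\mu/y_i$, admissibility reads
\[
6\mu/q_i+\sum_jG(P_i,P_j)q_j=u_b(P_i).
\]
For $\mu=0$ this is an invertible linear system. Its solution makes $\bar u$ vanish at each $P_i$, so that $q_i=p^+(P_i,P_{i+1})+p^-(P_{i-1},P_i)>0$. Here $P_0=-\infty$ and $P_{N+1}=\infty$. The implicit function theorem continues this solution to small $\mu>0$, over any compact subset of $\cP$. The resulting branch is regular, because
\begin{equation}\label{eq:large}
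\cG(\lambda)=\frac1{6\mu}\big(G_\lambda(P_i,P_j)q_j^2\big)_{ij}\quad\text{has an inverse of size }O(\mu),
\end{equation}
locally uniformly in $\re\lambda\ge0$. As $\mu\to0$, the field $\Phi$ converges in $C^1_{\rm loc}(\cP)$ to
\[
\Phi_i^0(P)=\frac16\big[p^+(P_i,P_{i+1})^2-p^-(P_{i-1},P_i)^2\big].
\]

\emph{Step 2: proof of (i).} Since $p^\pm(s,t)\to0$ as $t-s\to0$, we may extend $p^\pm$ continuously by $0$ for $s\ge t$. Then $\Phi^0$ is continuous on $\R^N$, and $\Phi_i^0$ is nondecreasing in $P_{i-1}$ and $P_{i+1}$.

All zeros of $\Phi^0$ lie in $\cP$. Indeed, if $P_{i-1}<P_i$ and $\Phi_i^0=0$, then $p^+(P_i,P_{i+1})>0$, so $P_i<P_{i+1}$. This induction starts at $P_0=-\infty$.

Choose $\underline P_N<0$ with $\Psi'(\underline P_N)>0$. For $i=N-1,\dots,1$, choose $\underline P_i\le\underline P_{i+1}-1$ with
\[
(u_b\Psi')(\underline P_i)>Ce^{-\gamma(\underline P_{i+1}-\underline P_i)} .
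\]
Such a point exists, since otherwise the first integral in \eqref{eq:trap} would converge. By \eqref{eq:mono}--\eqref{eq:drift},
\[
p^+(\underline P_i,\underline P_{i+1})>p^-(-\infty,\underline P_i)\ge p^-(\underline P_{i-1},\underline P_i),
\]
so $\Phi_i^0(\underline P)>0$ for all $i$. In the same way we find $0<\overline P_1<\dots<\overline P_N$ with $\Phi_i^0(\overline P)<0$ for all $i$.

By monotonicity, $\Phi^0$ points strictly inward on every face of the box $\prod_i[\underline P_i,\overline P_i]$. Its degree on the box is therefore $(-1)^N$. Its zeros in the box form a compact subset of $\cP$. By excision, $\deg(\Phi^0,\Omega,0)=(-1)^N$ for some open $\Omega$ with compact closure in $\cP$. The same holds for $\Phi$ when $\mu$ is small, and Theorem~\ref{thm:general}(iii) applies.

On a mountain, $\Psi\to-\infty$ at both ends, which implies \eqref{eq:trap}. For periodic coefficients, $\Psi'$ is periodic, so a change of sign implies \eqref{eq:trap}.

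\emph{Step 3: proof of (ii).} Let $P\in\cP$ be a zero of $\Phi^0$. By \eqref{eq:mono}, $D\Phi^0(P)$ is tridiagonal with positive entries next to the diagonal. We claim that its row sums are nonpositive and not all zero.

Let $\phi$ be the bounded solution of $A^*\phi=-\phi''+f\phi'+\phi=0$ on $(s,t)$ with $\phi(s)=1$ and $\phi(t)=0$. If $t=\infty$, it decays exponentially. Green's identity gives $p^+(s,t)=\int_s^t\phi\,dx$. Since $(e^{-h}\phi')'=e^{-h}\phi>0$ and $\phi$ vanishes at $t$, we have $\phi'<0$.

Translating the interval by $\delta$ amounts to replacing $f$ by $f(\cdot+\delta)$. The derivative $\phi_\delta$ at $\delta=0$ has zero boundary values and satisfies $A^*\phi_\delta=-h''\phi'\le0$. Hence $(\partial_s+\partial_t)p^+\le0$, with strict inequality unless $h''\equiv0$ on $(s,t)$. By reflection, $(\partial_s+\partial_t)p^-\ge0$, with the same condition for strictness. On a mountain $h''\not\equiv0$, and the claim follows.

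Thus $-D\Phi^0(P)$ is irreducibly diagonally dominant with positive diagonal. All eigenvalues of such a matrix have positive real part~\cite[Corollary 6.2.27]{HJ}. For small $\mu$, the zero $P$ therefore continues to a nondegenerate singular pulse at which all eigenvalues of $D\Phi$ have negative real part.

A zero of $\cD$ with $\re z\ge0$ would satisfy $|z|\le R_0$ and, by \eqref{eq:large}, $F(z)=O(\mu)$. For small $\mu$ this contradicts \eqref{eq:nozero}. Theorems~\ref{thm:general}(ii) and~\ref{thm:spectrum} now give a stable $N$-pulse.
\end{proof}

\section{Discussion}\label{sec:discussion}

The restrictions on $f$ and $g$ in~\cite{BCD} can be replaced by the existence of a nonnegative bounded bare-soil state, which every terrain has. The existence threshold $\mu_c$, the Hopf threshold $m_H$ and the small eigenvalues are all expressed through the Green's function of the slow operator. The formal stability criterion that \cite{BCD} derives from the pulse location ODE is thereby justified, for any number of pulses.

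Some questions remain open. Our results concern the limit $\eps\to0$ with $\mu$ fixed and $m$ bounded, so that $\tau\to0$. The borderline cases $\mu=\mu_c$, $m=m_H$ and $\Gamma=0$ require higher-order terms. We have not classified clusters, in which several maxima converge to the same position. For $N\ge2$ and $m>\frac32s_*$, Theorem~\ref{thm:spectrum} reduces the large eigenvalues to the zeros of $\cD$, but we do not know whether the stable values of $m$ always form an interval. Finally, we have justified the equilibria of the pulse location ODE and its linearization at them, but not its validity for moving pulses.

\end{document}
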